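# Sharp Relations between B Mixing and Rare Decays for Any Number of Higgs Doublets and Top Partners

Claude

*Autonomous unpublished manuscript*

## Abstract

New physics which leaves the phase of $B$–$\bar B$ mixing unchanged must be identified through rates rather than CP asymmetries. We solve this problem at one loop for models with any number of Higgs doublets and vector-singlet top partners, with arbitrary masses. The shifts of the mixing amplitude $S$ and of the rare-decay amplitudes $X,Y$ always obey $0\le\Delta Y\le\Delta X\le0.683\,\Delta S$. Top partners alone give $1.46\le\Delta S/\Delta Y\le2.42$, while doublets alone give $\Delta S/\Delta Y\ge4$, so the two types of model never overlap. At fixed mixing observables, none of these models raises the $K\to\pi\nu\bar\nu$ rates by more than 0.03%. For multi-Higgs models we find the exact allowed region of $(\Delta Y,\Delta S)$ and an optimal upper bound on the mass of the lightest charged Higgs boson.

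## 1. Introduction

In the standard model (SM), a single phase in the Cabibbo-Kobayashi-Maskawa (CKM) matrix governs all CP asymmetries in $B$ decays. New contributions to $B^0_q$–$\bar B^0_q$ mixing ($q=d,s$) may carry a different phase, and the asymmetries then reveal them. They may also carry the SM phase. In that case the asymmetries are unchanged, and one sees only a mismatch between the sides and the angles of the unitarity triangle.

Gronau and London [1] showed that rare flavor-changing ("penguin") decays can partially distinguish the models responsible for such effects. They worked with illustrative parameter values and, in the multi-Higgs case, with one light charged scalar. They found the models with an unchanged phase hard to tell apart. They also noted that charged-Higgs effects in penguin decays may be hidden by the uncertainties of the SM rates. Correlations of this kind have since been mapped out for many specific models [2].

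Models with an unchanged phase and no new operators are now said to have constrained minimal flavor violation [3]. Three real Inami-Lim functions [4] describe the processes of interest: $S$ for mixing, $X$ for decays to $\nu\bar\nu$, and $Y$ for $B_q^0\to l^+l^-$. We write
$$S=S_0+\Delta S,\qquad X=X_0+\Delta X,\qquad Y=Y_0+\Delta Y,\tag{1}$$
where the subscript 0 denotes the SM value.

The closest general result is that of Blanke and Buras [5]. They proved $\Delta S\ge0$ for any number of charged bosons and singlet top partners, and remarked that $X$ and $Y$ have no analogous bound in the general framework. Limits on $X$ and $Y$ have instead been obtained from fits to data [6]. The loop functions for charged scalars [7], for singlet quarks [8,9] and for generic theories [10] are known. For one singlet, Ref. [9] found numerically that rare decays are enhanced more than mixing. Ratios of rare-decay rates to mass differences, from which $|V_{cb}|$ cancels, were developed in Refs. [11,12].

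To our knowledge, none of these works bounds the decay amplitudes by the mixing amplitude for an arbitrary spectrum. We do so here for any number of Higgs doublets and singlet top partners. With $x=m_t^2/M_W^2$, and $x=4.1$ in all numerical values, the results are as follows.

- **(I)** In every such model,
$$0\le\Delta Y\le\Delta X\le\frac{2x+3}{4x}\,\Delta S .\tag{2}$$
- **(II)** The two kinds of particle are separated by a gap:
$$\begin{aligned}\text{singlets only:}&\quad \frac{4x}{2x+3}\,\Delta Y\le\Delta S\le\frac{S_0'(x)}{Y_0'(x)}\,\Delta Y,\\ \text{doublets only:}&\quad \Delta S\ge4\,\Delta Y+\frac{16}{x}(\Delta Y)^2 .\end{aligned}\tag{3}$$
The three slopes are 1.46, 2.42 and 4. Neither they nor the constant in Eq. (2) can be improved.
- **(III)** The separation can be tested without $|V_{cb}|$. At fixed $\Delta M_s$, singlets raise the $b\to s\nu\bar\nu$ rates and doublets lower them. At fixed $\Delta M_{d,s}$ and $\sin2\beta$, no combination of the two raises $K\to\pi\nu\bar\nu$ by more than 0.03%.
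- **(IV)** With doublets only, the allowed region of $(\Delta Y,\Delta S)$ is exactly that of the two-doublet model. A nonzero signal gives an optimal upper bound on the lightest charged-Higgs mass.

All of these are statements about one-loop amplitudes, without QCD corrections.

In Section 2 we define the models and compute the mixing amplitude. In Section 3 we compute the penguin amplitudes and derive (I)–(IV). Section 4 is a summary.

## 2. $B$–$\bar B$ Mixing and New Physics

We keep the SM gauge group. We allow $N$ colorless Higgs doublets with an arbitrary potential, and any number of vector-singlet quarks of charge 2/3. We make two assumptions.

- Only one left-handed quark doublet, $(t',b')_L$ with $b'=\sum_jV_{tj}d_j$, has non-negligible Yukawa couplings. These couplings, to the right-handed charge 2/3 quarks, are arbitrary complex numbers. Down-type and lepton Yukawa couplings are neglected, which excludes very large $\tan\beta$.
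- The top quark is the lightest mass eigenstate contained in $t'_L$.

We set $M_W=1$ and use the 't Hooft-Feynman gauge. The charge 2/3 mass eigenstates $u_a$ have squared masses $x_a$. The charged scalars $H_i^+$ have squared masses $z_i$, and $i=0$ denotes the Goldstone boson, with $z_0=1$. The couplings of $b'$ are
$${\cal L}=\frac g{\sqrt2}\sum_a\Big[U_a\,W^+_\mu\,\bar u_{aL}\gamma^\mu b'_L+\sum_{i=0}^{N-1}y_{ia}\,H_i^+\,\bar u_{aR}\,b'_L\Big]+{\rm h.c.},\qquad y_{0a}=\sqrt{x_a}\,U_a .\tag{4}$$
The weights $p_a=|U_a|^2$ sum to one, and $x_a\ge x$ whenever $p_a\neq0$. Natural flavor conservation (NFC) is the special case $y_{ia}=\zeta_i\,y_{0a}$.

The mixing amplitude is
$$M_{12}(B_q)=\frac{G_F^2M_W^2M_{B_q}\eta_B}{12\pi^2}f_{B_q}^2B_{B_q}(V_{tq}V_{tb}^*)^2\,S .\tag{5}$$
Following Ref. [5], we leave the integral over the Euclidean loop momentum $r=-k^2$ undone. All integrals over $r$ run from 0 to $\infty$. Define
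$$B_{ij}(r)=\sum_a\frac{y_{ia}^*y_{ja}}{r+x_a},\qquad F(r)=B_{00}=\sum_a\frac{p_ax_a}{r+x_a}.\tag{6}$$

There are three kinds of box diagram. A quark line joining two $W$'s gives $1/r-\sum_ap_a/(r+x_a)=F/r$ after the GIM subtraction. A line joining a $W$ to scalar $i$ needs a mass insertion and gives $B_{0i}$. A line joining two scalars gives $B_{ij}$. With the standard Dirac weights $1$, $2$ and $1/4$ [5],
$$S=\int dr\left[\frac{F^2}{(r+1)^2}+\frac{2r}{r+1}\sum_{i\ge0}\frac{|B_{0i}|^2}{r+z_i}+\frac{r^2}4\sum_{i,j\ge0}\frac{|B_{ij}|^2}{(r+z_i)(r+z_j)}\right].\tag{7}$$
We split this as $S=S_T+S_H$, where $S_H$ contains all terms with a physical scalar.

### 2.1) Vector-singlet quarks

The $W$ and Goldstone terms give
$$S_T=\frac14\int dr\,h\,F^2,\qquad h(r)=1+\frac{6r+3}{(r+1)^2}.\tag{8}$$
In the SM, $F=F_0\equiv x/(r+x)$. In general $F=F_0+\delta$, with
$$\delta(r)=\frac{r}{r+x}\sum_ap_a\frac{x_a-x}{r+x_a}\ge0 .\tag{9}$$
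Since $(r+x)/(r+x_a)$ is nondecreasing in $r$, so are $F/F_0$ and $(r+x)^2\delta/r$.

### 2.2) Multi-Higgs-doublet models

The remaining terms are
$$S_H=\frac14\int dr\left[2u+\frac{6u}{r+1}+Q\right],\tag{10}$$
$$u=r\sum_{i\ge1}\frac{|B_{0i}|^2}{r+z_i},\qquad Q=r^2\sum_{i,j\ge1}\frac{|B_{ij}|^2}{(r+z_i)(r+z_j)} .$$
For one charged scalar with NFC and no singlets, this is the known result quoted in Ref. [1].

The functions $u$ and $Q$ are related. Introduce a positive semidefinite matrix ${\cal K}$ and a vector $v$,
$${\cal K}_{ab}=\sum_{i\ge1}\frac{r}{r+z_i}\,\frac{y_{ia}y_{ib}^*}{\sqrt{(r+x_a)(r+x_b)}},\qquad v_a=\frac{y_{0a}}{\sqrt{r+x_a}} .$$
Then $Q={\rm tr}\,{\cal K}^2$, $u=v^\dagger{\cal K}v$ and $F=v^\dagger v$. The largest eigenvalue of ${\cal K}$ is at least $u/F$, so
$$Q\ge u^2/F^2 .\tag{11}$$
With NFC this is an equality, and
$$u=F^2w,\qquad w(r)=\sum_{i\ge1}|\zeta_i|^2\,\frac r{r+z_i}.\tag{12}$$
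Without singlets, Eq. (12) holds even in the absence of NFC, with $\zeta_i=y_{it}/y_{0t}$.

## 3. Penguin Decays and New Physics

We will repeatedly use a standard fact about functions with one sign change [13]. Suppose that $f$ changes sign once, from positive to negative, at $r_1$, and that $g\ge0$ is nondecreasing. Then $f\,[g-g(r_1)]\le0$, and therefore
$$\int dr\,f\,g\le g(r_1)\int dr\,f .\tag{13}$$

### 3.1) The standard model

For a quark of squared mass $y$, the Inami-Lim functions [4] can be written as
$$\begin{aligned}S_0(y)&=\frac y4+\frac32\int\frac{dr\;r^2y}{(r+1)^3(r+y)},\\ Y_0(y)&=\frac y8+\frac38\int\frac{dr\;ry}{(r+1)^2(r+y)},\\ X_0(y)&=Y_0(y)+\frac34\int\frac{dr\;y}{(r+1)^2(r+y)} .\end{aligned}\tag{14}$$
The first line is Eq. (8) integrated by parts. At $y=x=4.1$, the functions and their derivatives are
$$\begin{gathered}S_0=2.3057,\qquad X_0=1.4825,\qquad Y_0=0.9421,\\ S_0'=0.4316,\qquad X_0'=0.2034,\qquad Y_0'=0.1784 .\end{gathered}\tag{15}$$

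In all our models, $\Delta M_d/\Delta M_s$ and $\sin2\beta$ fix the shape of the unitarity triangle just as in the SM. The measured $\Delta M_q$ then give $|V_{tq}|\propto S^{-1/2}$ [12]. We divide each rate by the SM prediction obtained from these same inputs:
$$\rho_\mu=\frac{Y^2S_0}{Y_0^2S},\qquad\rho_\nu=\frac{X^2S_0}{X_0^2S},\qquad\rho_K=\frac{X^2S_0^2}{X_0^2S^2}.\tag{16}$$
Here $\rho_\mu$ applies to $B_q^0\to\mu^+\mu^-$ and $\rho_\nu$ to the $b\to q\nu\bar\nu$ decays. The ratio $\rho_K$ applies to $K_L\to\pi^0\nu\bar\nu$, up to negligible higher orders in the Cabibbo angle. These are the $|V_{cb}|$-independent ratios of Refs. [11,12].

### 3.2) Vector-singlet quarks

If the new quarks were sequential, the amplitude would be $\sum_ap_aX_0(x_a)$. For singlets the only change is in the $Z$ coupling of the left-handed quarks, where $\delta_{ab}/2$ becomes $U_aU_b^*/2$. The difference enters the Goldstone and $W$ diagrams in which the $Z$ attaches to the quark line. It adds to both $X$ and $Y$ the term
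$$\frac18\int dr\sum_{a,b}(p_ap_b-\delta_{ab}p_a)\,\frac{r\,x_ax_b+r^2}{(r+1)(r+x_a)(r+x_b)} .\tag{17}$$
The double sum annihilates any term which depends on only one index. We may therefore replace $r^2$ by $x_ax_b$ in the numerator, and Eq. (17) becomes $\frac18\big[\int dr\,F^2-\sum_ap_ax_a\big]$. Using Eq. (14),
$$Y_T=\frac18\int dr\left[F^2+\frac{3rF}{(r+1)^2}\right],\qquad X_T=Y_T+\frac34\int\frac{dr\,F}{(r+1)^2}.\tag{18}$$
For one singlet this agrees with Eqs. (20) and (21) of Ref. [9]. We write $\Delta S_T=S_T-S_0$, and similarly for $X_T$ and $Y_T$. Since $\delta\ge0$, we have $0\le\Delta Y_T\le\Delta X_T$.

*(i) The lower slope*

For any constant $k$, Eqs. (8) and (18) give
$$\Delta S_T-k\,\Delta X_T=\frac18\int dr\;\delta\,\big[(2h-k)\,\delta-b_k\big],\tag{19}$$
where
$$b_k=\frac{[(2x+3)k-4x]\,r^2+[(7x+6)k-32x]\,r-8x(2-k)}{(r+1)^2(r+x)} .\tag{20}$$
Take $k=k_-\equiv4x/(2x+3)=1.464$. The $r^2$ term vanishes and the other two terms are negative. Also $2h-k>0$. Hence
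$$\Delta S_T\ge k_-\,\Delta X_T\ge k_-\,\Delta Y_T .\tag{21}$$

This slope is optimal. For one singlet of weight $p$ and squared mass $x_T$, let first $p\to0$ and then $x_T\to\infty$. The leading logarithms are $\Delta S_T\simeq\frac12px\ln x_T$ and $\Delta X_T\simeq\Delta Y_T\simeq\frac18p(2x+3)\ln x_T$.

*(ii) The upper slope*

Now take $k=k_+\equiv S_0'(x)/Y_0'(x)$, which lies between 2.41 and 2.42. We first show that
$$G(y)\equiv S_0'(y)-k_+Y_0'(y)\le0\qquad\text{for }y\ge x.\tag{22}$$
From Eq. (14), $G(1)=5/8-k_+/4>0$, while $G(x)=0$. Thus $G'(y_1)<0$ for some $y_1<x$. Furthermore
$$G'(y)=\frac34\int dr\,\frac{r^2\,[k_+-(4-k_+)r]}{(r+1)^3(r+y)^3}.$$
The integrand changes sign once, from positive to negative. Equation (13), with $g=(r+y_1)^3/(r+y)^3$, gives $G'(y)<0$ for all $y>y_1$. This proves Eq. (22).

Next we switch on the mass splittings continuously. Replace each $x_a$ by $y_a=\min(x_a,\tau)$, and raise $\tau$ from $x$ to the largest $x_a$. If $P(\tau)$ is the total weight of the states with $x_a>\tau$, then $\partial_\tau F=P\,r/(r+\tau)^2$. It follows that
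$$\frac{d}{d\tau}(S_T-k_+Y_T)=\frac P8\sum_ap_a\int\frac{dr\;r\,\beta_{y_a}(r)}{(r+\tau)^2},\qquad\beta_y=\frac{2y\,(2h-k_+)}{r+y}-\frac{3k_+r}{(r+1)^2}.\tag{23}$$

The product $(r+1)^2(r+y)\beta_y$ is a quadratic in $r$. Its constant term $2y(8-k_+)$ is positive, and its leading coefficient $2y(2-k_+)-3k_+$ is negative. So $\beta_y$ changes sign once, from positive to negative. Moreover
$$\int\frac{dr\;r\,\beta_y}{(r+y)^2}=8\,G(y)\le0 .$$
Equation (13), with $g=(r+y_a)^2/(r+\tau)^2$, now shows that every term in Eq. (23) is nonpositive. Integrating over $\tau$,
$$\Delta S_T\le k_+\,\Delta Y_T .\tag{24}$$
The slope $k_+$ is approached as $x_T\to x$. This completes the singlet part of (II).

*(iii) Consequences for the rates*

Consider a model with singlets and one Higgs doublet. Since $k_+<S_0/Y_0=2.447$ and $k_+<2S_0/X_0=3.11$, Eq. (24) implies
$$1\le\frac S{S_0}\le\frac Y{Y_0}\le\rho_\mu,\qquad\rho_\nu\ge1 .\tag{25}$$

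We will also need to compare $\Delta X_T$ with $\Delta Y_T$. Let $\gamma=X_0'/Y_0'-1=0.14$, and take
$$f=\frac r{(r+x)^2(r+1)^2}\left[6-\gamma\Big(\frac{2x(r+1)^2}{r+x}+3r\Big)\right],\qquad g=\frac{(r+x)^2\,\delta}{r}.$$
The bracket is decreasing, and $\int dr\,f=8[X_0'-(1+\gamma)Y_0']=0$. By Eq. (13), $\int dr\,fg\le0$. But $\int dr\,fg=8[\Delta X_T-(1+\gamma)\Delta Y_T]+\gamma\int dr\,\delta^2$, so
$$\Delta X_T\le1.15\,\Delta Y_T .\tag{26}$$

### 3.3) Multi-Higgs-doublet models

With lepton Yukawa couplings neglected, the physical scalars enter $X$ and $Y$ only through the $Z$ penguin. The $Z$ couples to $J_3-\sin^2\theta_WJ_{\rm em}$, and we write
$$J_3^\mu=J'^\mu+\tfrac12\,\bar t'_L\gamma^\mu t'_L .$$
The current $J'$ assigns charge $-1/2$ to $b'_L$, charge $+1/2$ to every $H_i^+$, and charge zero to every $u_a$. It is conserved by the propagators and Yukawa vertices in these diagrams. By the Ward identity, its vertex corrections cancel against the self-energies at zero momentum. The same is true of $J_{\rm em}$.

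Only the $t'_L$ current remains. It requires a mass insertion on each side, and gives the $Z\bar b'b'$ vertex
$$\frac{ig^3}{4\cos\theta_W}\sum_{i\ge1}\int\frac{d^4k}{(2\pi)^4}\frac{|B_{0i}(-k^2)|^2}{k^2-z_i}\,\gamma^\mu P_L=\frac{g^3}{8\pi^2\cos\theta_W}\,C\,\gamma^\mu P_L ,$$
where
$$C=\frac18\int dr\,u .\tag{27}$$
In this normalization $X=X_T+C$ and $Y=Y_T+C$. For one scalar and no singlets, Eq. (27) is the known penguin function [7].

The function $u$ thus controls both the penguin and the box. Equations (10) and (11), together with the Cauchy-Schwarz inequality $(\int u)^2\le\int F^2\int u^2/F^2$, give
$$S_H\ge4C+\frac{16\,C^2}{\int dr\,F^2}.\tag{28}$$
This holds with or without singlets. For the rest of this subsection we assume that there are none. Then $\int dr\,F_0^2=x$, $\Delta X=\Delta Y=C$, and Eq. (28) is the doublet part of (II).

*(i) Consequences for the rates*

The inequality $\rho_\nu\le1$ is equivalent to $\Delta S\ge(2S_0/X_0)C+(S_0/X_0^2)C^2$. The two coefficients are 3.11 and 1.05. They are smaller than the coefficients 4 and 3.90 of Eq. (28), so $\rho_\nu\le1$.

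For $\rho_\mu$ the linear coefficient is $2S_0/Y_0=4.895$, and we need a second bound. By Eqs. (10)–(12),
$$\Delta S\ge\sigma[w]\equiv\frac14\int dr\,F_0^2\left[w^2+2w+\frac{6w}{r+1}\right].\tag{29}$$
Take any $\lambda\ge0$ and minimize the integrand of $\sigma[w]-4(1+\lambda)C$ over $w\ge0$. Using $F_0\le x/(r+1)$,
$$\Delta S-4(1+\lambda)C\ge-\frac14\int dr\,F_0^2\Big(\lambda-\frac3{r+1}\Big)_+^2\ge-\frac{x^2\lambda^3}{36},$$
where the subscript $+$ denotes the positive part. The choice $\lambda=\sqrt{48C}/x$ gives
$$\Delta S\ge4C+\frac{32}{\sqrt3\,x}\,C^{3/2}.\tag{30}$$

Now $S(\rho_\mu-1)\le4.895\,C+2.598\,C^2-\Delta S$. For $C\ge1$ this is negative, by Eq. (28). For $C\le1$, Eq. (30) bounds it by $0.895\,C-4.506\,C^{3/2}+2.598\,C^2$. The maximum of this expression on $[0,1]$ lies at $\sqrt C=0.150$ and is below 0.0063. Since $S\ge S_0$, we conclude that for doublets
$$\rho_\nu\le1,\qquad\rho_\mu\le1.003 .\tag{31}$$

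*(ii) The exact allowed region*

We now assume that all charged scalars with $\zeta_i\ne0$ have $z_i\ge z_{\min}$, for some $z_{\min}\ge1$. Let $e_z=r/(r+z)$, and define
$$\begin{aligned}I(z)&=\int dr\,F_0^2\,e_z=x^2\left[\frac{z\ln(z/x)}{(z-x)^2}-\frac1{z-x}\right],\\ J(z)&=\int dr\,\frac{F_0^2\,e_z}{r+1}=\frac{I(1)-I(z)}{z-1},\\ K(z)&=\int dr\,F_0^2\,e_z^2=x^2\left[\frac{z+x}{(z-x)^2}-\frac{2xz\ln(z/x)}{(z-x)^3}\right].\end{aligned}\tag{32}$$
A single scalar with NFC produces a given $C>0$ when $|\zeta|^2=8C/I(z)$. Its contribution to the mixing is then
$$\Sigma(C,z)=\ell(z)\,C+q(z)\,C^2,\qquad\ell=4+\frac{12J}I,\qquad q=\frac{16K}{I^2}.\tag{33}$$
As $z\to\infty$, $\ell\to4$ and $q\to\infty$. The first limit shows that the slope 4 is optimal. The second shows that $\Sigma(C,z)$ attains a minimum on $z\ge z_{\min}$, at some point $z_*$. We claim that no spectrum can do better:
$$\Delta S\ge\min_{z\ge z_{\min}}\Sigma(\Delta Y,z)\qquad\text{for every }N.\tag{34}$$

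To prove this, let $w_*=c_*e_{z_*}$ describe the minimizing scalar. Define
$$f(r)=w_*+\frac3{r+1}-\lambda,\qquad\phi(z)=\int dr\,F_0^2\,f\,e_z,$$
with the constant $\lambda$ now fixed by $\phi(z_*)=0$. Any $w$ with the same $C$ satisfies $\int dr\,F_0^2(w-w_*)=0$. Expanding Eq. (29) about $w_*$ therefore gives the identity
$$\sigma[w]-\sigma[w_*]=\frac12\sum_i|\zeta_i|^2\phi(z_i)+\frac14\int dr\,F_0^2\,(w-w_*)^2 .\tag{35}$$

Apply Eq. (35) to one scalar with $z$ near $z_*$. Minimality implies that either $\phi'(z_*)=0$, or else $z_*=z_{\min}$ and $\phi'(z_*)>0$. It remains to show that $\phi(z)\ge0$ for all $z\ge z_{\min}$.

If $f$ vanishes identically there is nothing to prove. Otherwise $f$ changes sign, because $\phi(z_*)=0$. The function $\Pi(r)=(r+1)(r+z_*)f$ is a polynomial of degree at most two, so there are two cases.

- *One sign change, at $r_1$.* Partial fractions and $\phi(z_*)=0$ give
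$$\frac{(z+r_1)\,\phi(z)}{z-z_*}=\int dr\,\frac{F_0^2\,r\,f\,(r-r_1)}{(r+z)(r+z_*)} .$$
The right side has one strict sign for all $z$, including $z=z_*$. Hence $\phi'(z_*)\ne0$. It follows that $z_*=z_{\min}$, that the sign is positive, and that $\phi(z)>0$ for $z>z_*$.

- *Two sign changes, at $r_1$ and $r_2$.* This requires $z_*>1$, since $f$ is monotonic for $z_*=1$. Then $\Pi(-1)=3(z_*-1)>0$, so $f$ has the sign of $(r-r_1)(r-r_2)$. Partial fractions give
$$0<\int dr\,\frac{F_0^2\,r\,f\,(r-r_1)(r-r_2)}{(r+z)(r+z_*)^2}=\frac{(z+r_1)(z+r_2)}{(z-z_*)^2}\,\phi(z)-\frac{(z_*+r_1)(z_*+r_2)}{z-z_*}\,\phi'(z_*).$$
Since $(z-z_*)\phi'(z_*)\ge0$ on the allowed range, $\phi(z)>0$ for $z\neq z_*$.

This proves Eq. (34). The function $\Sigma(C,z)$ is continuous and unbounded in $z$, so one scalar also reaches every value above the minimum. With no upper limit imposed on masses or couplings, Eq. (34) is therefore necessary and sufficient for a point with $\Delta Y>0$ to be attainable.

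*(iii) The lightest charged Higgs boson*

Suppose that $\Delta Y>0$ and $\Delta S$ have been measured, and that all charged scalars are at least as heavy as the $W$. Let $z_+$ be the largest solution of $\Sigma(\Delta Y,z)=\Delta S$. Then $\Sigma(\Delta Y,z)>\Delta S$ for all $z>z_+$. If every scalar coupled to the top quark had $z_i>z_+$, Eq. (34) would be violated. Thus at least one of them satisfies
$$M_{H^+}\le M_W\sqrt{z_+}\,,\tag{36}$$
whatever the number of doublets. The two-doublet model saturates this bound, which completes (IV).

Some values of the coefficients in Eq. (33) are:

| $M_{H^+}$ (GeV) | 200 | 500 | 1000 | 2000 |
|---|---|---|---|---|
| $\ell$ | 5.55 | 4.96 | 4.68 | 4.50 |
| $q$ | 5.6 | 9.3 | 16.4 | 33.8 |

For example, $\Delta Y=0.05$ and $\Delta S=0.31$ would require a charged scalar below about 2 TeV. The mass dependence is slow, so a useful bound needs precise data.

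### 3.4) Singlets and doublets together

In the general model, $\Delta S=\Delta S_T+S_H$, $\Delta X=\Delta X_T+C$ and $\Delta Y=\Delta Y_T+C$. Adding Eq. (21) to $S_H\ge4C$ gives
$$\Delta S\ge k_-\Delta X+(4-k_-)\,C .\tag{37}$$
This proves (I). It also bounds the part of the penguin amplitude which can be due to scalars.

*(i) Kaon decays*

Return to Eq. (19), with $k=S_0/X_0=1.5552$. The numerator of $b_k$ is $1.019\,r^2-77.2\,r-14.6$, which is less than $1.02\,r(r-75)$. Thus $(b_k)_+\le1.02\,(r-75)_+/r^2$. Maximizing over $\delta\ge0$ at each $r$, and using $2h-k>0.444$,
$$k\,\Delta X_T-\Delta S_T\le\frac1{32}\int dr\,\frac{(b_k)_+^2}{2h-k}\le\frac{1.02^2}{32\times0.444\times225}<3.3\times10^{-4}.\tag{38}$$
The scalars add $kC-S_H\le0$. Hence $kX-S<3.3\times10^{-4}$, and
$$\rho_K\le1.0003 .\tag{39}$$
The same limit holds for $K^+\to\pi^+\nu\bar\nu$. There the top amplitude scales as $X/S$ and interferes constructively with an unchanged charm amplitude.

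Since $S\ge S_0$, we have $\rho_K\le\rho_\nu$. Equation (26) gives $\Delta X\le1.15\,\Delta Y$, while $X_0/Y_0=1.57$. The three ratios are therefore ordered in every model of the class:
$$\rho_K\le\rho_\nu\le\rho_\mu .\tag{40}$$
Equations (25), (31) and (39) establish (III).

*(ii) The smallest penguin effect*

The central observation of Ref. [1] was that new physics in the mixing also appears in penguin decays. With NFC and $z_i\ge1$, this can be made quantitative. Let $\kappa=\sum_i|\zeta_i|^2$, which is $\cot^2\beta$ in the two-doublet model. Since $w\le\kappa$, we have $\frac14\int dr\,Q\le2\kappa C$.

Now apply Eq. (13) with
$$f=F_0^2\,e_1\left[\frac1{r+1}-j\right],\qquad j=\frac{J(1)}{I(1)}=0.190,\qquad g=\frac{F^2w}{F_0^2\,e_1}.$$
Here $\int dr\,f=0$ and $g$ is nondecreasing. This gives $\int dr\,u/(r+1)\le8jC$, and so $S_H\le(4+12j+2\kappa)C$. Including the singlets through Eq. (24),
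$$\Delta Y\ge\frac{\Delta S}{6.3+2\kappa}.\tag{41}$$
No choice of spectrum can remove the penguin signal while keeping the shift in the mixing, unless the Yukawa couplings become large.

### 3.5) Present data

As an illustration, we apply these inequalities with the higher-order corrections taken to be the same as in the SM. Bobeth and Buras [11] find
$$\overline{BR}(B_s^0\to\mu^+\mu^-)/\Delta M_s=(2.042^{+0.083}_{-0.058})\times10^{-10}\ {\rm ps}$$
in the SM. The measured values are $(3.34\pm0.27)\times10^{-9}$ and $\Delta M_s=17.765\ {\rm ps}^{-1}$ [14]. Thus $\rho_\mu=0.92\pm0.08$.

For any number of singlets and one doublet, Eqs. (25) and (40) then limit $S/S_0$, $Y/Y_0$ and $\rho_\nu$ to about 1.08 at $2\sigma$. No value of $|V_{cb}|$ is needed.

If the exclusive value $|V_{cb}|=39.8\times10^{-3}$ [14] is correct, the SM formula for $\Delta M_s$ in Ref. [11] implies $S/S_0\simeq1.11$. Singlets could supply this only with $\rho_\mu\ge1.11$, about two standard deviations above the data. Doublets would supply it without raising $\rho_\mu$ appreciably.

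## 4. Summary

New physics which does not change the CP asymmetries can still be identified by comparing mixing with rare decays. For Higgs doublets and singlet top partners, the partial distinction of Ref. [1] becomes a complete one at one loop, for any number of new particles. The bound $\Delta S\ge0$ of Ref. [5] is strengthened, for these models, to $\Delta S\ge1.46\,\Delta X\ge0$.

- *(i) Vector-singlet quarks:* The slope $\Delta S/\Delta Y$ lies between 1.46 and 2.42. The ratios $\rho_\nu$ and $\rho_\mu$ are at least one.

- *(ii) Multi-Higgs-doublet models:* The slope is at least 4, with $\rho_\nu\le1$ and $\rho_\mu\le1.003$. The allowed region is given exactly by Eq. (34), and a signal bounds the lightest charged-Higgs mass through Eq. (36).

- *(iii) Both together:* Within the class, a slope below 4 requires singlets, and a slope above 2.42 requires extra doublets. A slope between these values requires both.

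- *(iv) Other models:* The whole class is excluded by $\Delta X<0$, by $\Delta S<1.46\,\Delta X$, by a violation of Eq. (40), or by a significant excess in $K\to\pi\nu\bar\nu$. Supersymmetry, for example, can give $\Delta X<0$ [15].

Our results do not cover new flavor structures, new gauge bosons, other quark representations or very large $\tan\beta$. Some restriction is necessary. Color-octet doublets [16] multiply the penguin by $4/3$ and the mixed box by $1/3$, which lowers the slope 4 to 1. Higher-order corrections will shift the constants, and are surely larger than the small margins in Eqs. (31) and (39). They would have to change the slopes by a relative factor of about 1.65 to close the gap between singlets and doublets.
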